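\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\dd}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\pp}[1]{\sqrt{-1}\,\partial #1\wedge\bar{\partial}#1}
\newcommand{\ve}{\varepsilon}
\newcommand{\hph}{\hat\varphi}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Small angle limit of the conical K\"ahler-Ricci flow]{The small angle limit of the twisted conical K\"ahler-Ricci flow: arbitrary initial currents and the optimal rate}
\author{Claude}
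\date{Autonomous unpublished manuscript}

\begin{abstract}
We let the cone angles of the twisted conical K\"ahler-Ricci flow go to zero, allowing any positive closed current as initial datum and any reduced divisor. We determine the lifespan of the limit flow and prove convergence at a linear rate. For bounded initial potentials and simple normal crossing divisors, the rate away from the divisor is superlinear. It is quadratic for the untwisted flow, and this is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The K\"ahler-Ricci flow of a smooth metric lives as long as its cohomology class is K\"ahler, by the work of Cao \cite{Cao} and Tian-Zhang \cite{TZ}. Song-Tian \cite{ST} started the flow from weak metrics. Guedj-Zeriahi \cite{GZ} and Di Nezza-Lu \cite{DL} showed that it smooths every current with zero Lelong numbers, and they studied a maximal flow for more singular currents. The geometry of this maximal flow has recently been investigated by Di Nezza-Guedj-Lu \cite{DGL1,DGL2}.

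A twist by the current $(1-\gamma)[D]$ produces metrics with cone angle $2\pi\gamma$ along the divisor $D$. This conical flow was constructed by Chen-Wang \cite{CW}, Liu-Zhang \cite{LZ1} and Wang \cite{W}, among others. Li-Shen-Zheng \cite{LSZ} allowed bounded initial potentials, and Liu-Zhang-Zhang \cite{LZZ} allowed zero Lelong numbers when $\gamma>0$ is fixed.

As $\gamma\to0$, cones are expected to turn into cusps. For negative K\"ahler-Einstein metrics this is a theorem of Guenancia \cite{Gu}. Ji \cite{Ji} extended it to crossing divisors, and Biquard-Guenancia \cite{BG} found the asymptotics on ball quotients. For the flow, Liu-Zhang first treated special initial metrics \cite{LZ2}. In \cite{LZ3}, which is our starting point, they proved convergence to a cusp flow whenever $D$ is smooth and the initial potential is bounded. Their argument combines compactness with uniqueness and yields no rate. Here we remove both hypotheses and measure the speed of convergence.

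Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, let $D=D_1+\dots+D_N$ be a reduced divisor (the $D_i$ are nonzero and effective, but may be reducible), and put $M=X\setminus D$. Let $\eta$ be a smooth closed real $(1,1)$-form and $\hat\omega=\omega+\dd\hph$ a positive closed current. For $\gamma\in[0,\frac12]^N$ we consider
\begin{equation}\label{CK}
\frac{\partial\omega_\gamma(t)}{\partial t}=-\Ric(\omega_\gamma(t))+\sum_i(1-\gamma_i)[D_i]+\eta,\qquad \omega_\gamma(0)=\hat\omega .\tag{$CKRF^\eta_\gamma$}
\end{equation}
Choose defining sections $s_i$ of $D_i$ and smooth Hermitian metrics with curvatures $\theta_i$, scaled so that $L_i=-\log|s_i|^2\ge3$. Factors $2\pi$ are absorbed in $[D_i]$, so $\dd L_i=\theta_i-[D_i]$. Write $L=\sum L_i$, $\theta=\sum\theta_i$, $\gamma\cdot L=\sum\gamma_iL_i$ and $|\gamma|=\max\gamma_i$. For a smooth volume form $\Omega$ set
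\[
\omega_t=\omega+t(-\Ric(\Omega)+\theta+\eta),\qquad \omega_{\gamma t}=\omega_t-t\sum\gamma_i\theta_i,
\]
and $T_{\max}=\sup\{t\mid[\omega_t]\text{ is K\"ahler}\}$. With $\omega_\gamma(t)=\omega_{\gamma t}+\dd\varphi_\gamma(t)$, the flow reads
\begin{equation}\label{MA}
\dot\varphi_\gamma=\log\frac{(\omega_{\gamma t}+\dd\varphi_\gamma)^n}{\Omega}-\sum_i(1-\gamma_i)L_i,\qquad\varphi_\gamma(0)=\hph .
\end{equation}
Throughout, $\varphi_\gamma$ is the \emph{maximal solution}, that is, the decreasing limit of the smooth approximations \eqref{TC} below. A priori it may be identically $-\infty$. For $\gamma=0$ we write $\varphi(t)$ and $\omega(t)$.

\begin{defi}\label{adm}
For $0<t<T_{\max}$, let $\cA_t$ be the set of quasi-psh functions $\rho$ such that
\begin{itemize}
\item $Z_\rho=\{\rho=-\infty\}$ is an analytic set containing $D$, and $\rho$ is smooth outside $Z_\rho$;
\item $\omega_t+\dd\rho$ is a K\"ahler current, that is, it dominates $\delta\omega$ for some $\delta>0$;
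\item $e^{(\rho-\hph)/t+L}\in L^p(X)$ for some $p>1$.
\end{itemize}
We put $T(\hat\omega)=\sup\{t\mid\cA_t\neq\emptyset\}$, with $\sup\emptyset=0$, and $X_t=\bigcup_{\rho\in\cA_t}(X\setminus Z_\rho)$.
\end{defi}

Our first result assumes nothing about $\hat\omega$, $\eta$ or the singularities of $D$.

\begin{thm}\label{A}
The limit flow has lifespan $T(\hat\omega)$, and the conical flows converge to it at a linear rate, in the following sense.
\begin{itemize}
\item If $T(\hat\omega)<t<T_{\max}$, then $\varphi_\gamma(t)\equiv-\infty$ for all small $\gamma$, including $\gamma=0$.
\item If $0<T<T(\hat\omega)$ and $\gamma$ is small, then $\varphi_\gamma(t)\in L^1(X)$ for $t\le T$, it tends to $\hph$ in $L^1(X)$ as $t\to0$, and
\[
\sup_{0\le t\le T}\|\varphi_\gamma(t)-\varphi(t)\|_{L^1(X)}\le C|\gamma| .
\]
\item For $0<t<T(\hat\omega)$ the set $X_t$ is nonempty and Zariski open, and $\mathcal U=\{(t,x)\mid 0<t<T(\hat\omega),\ x\in X_t\}$ is open. If $K\subset\mathcal U$ is compact and $\gamma$ is small, then near $K$ the currents $\omega_\gamma(t)$ are smooth K\"ahler forms solving \eqref{CK}, and for every $k$
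\[
\|\varphi_\gamma-\varphi\|_{C^k(K)}\le C_{K,k}|\gamma| .
\]
\item On $(0,T(\hat\omega))\times X$, $\omega(t)$ solves $(CKRF^\eta_0)$ in the sense of currents.
\end{itemize}
\end{thm}

As currents on $X$, the flows never converge faster than linearly, because their cohomology classes differ by $t\sum\gamma_i[D_i]$.

Recall that $(X,D)$ is log canonical if $e^{cL}\in L^1(X)$ for all $c<1$. We say that $D$ is \emph{snc} if the $D_i$ are smooth and cross normally. In that case we use Guenancia's potential \cite{Gu} and the corresponding Hermitian model metric
\[
\psi_\gamma=-2\sum_i\log\frac{1-e^{-\gamma_iL_i}}{\gamma_i},\qquad
\tilde\omega_\gamma=\omega+\sum_i\frac{\pp{L_i}}{\sigma_{\gamma_i}(L_i)^2},\qquad
\sigma_c(x)=\frac{\sinh(cx/2)}{c/2}.
\]
These are extended to zero angles by continuity, so $\psi_0=-2\sum\log L_i$ and $\tilde\omega_0$ is a cusp metric. A function $v$ on $(0,T]\times M$ is called \emph{tame} if $|v|-aL$ is bounded above on $[t_0,T]\times M$ for all $a,t_0>0$.

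\begin{thm}\label{B}
Assume that $(X,D)$ is log canonical and that $\hat\omega$ has zero Lelong numbers. Then $T(\hat\omega)=T_{\max}$ and $X_t=M$. For $T<T_{\max}$ and all small $\gamma$, including $\gamma=0$, the following hold.
\begin{itemize}
\item $\varphi_\gamma$ is the only smooth tame solution of \eqref{MA} on $(0,T]\times M$ which tends to $\hph$ in $L^1(X)$.
\item If $D$ is snc, then for all $a,t_0>0$ there is a constant $C$ independent of $\gamma$ such that
\begin{equation}\label{weakcusp}
C^{-1}e^{-aL}\tilde\omega_\gamma\le\omega_\gamma(t)\le Ce^{aL}\tilde\omega_\gamma\quad\text{on }[t_0,T]\times M.
\end{equation}
\end{itemize}
\end{thm}

In particular our flows agree with those of \cite{LZZ,LZ3} where the latter are defined. Unlike the uniqueness theorems there, this one requires no bound on the metric or on the time derivative. One cannot take $a=0$ in \eqref{weakcusp}; see Remark \ref{sharp}.

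To describe the convergence beyond first order, define $w_\gamma$ by
\begin{equation}\label{defw}
\varphi_\gamma=\varphi+t\,\gamma\cdot L-w_\gamma,\quad\text{so that}\quad
\omega_\gamma(t)=\omega(t)-t\sum_i\gamma_i[D_i]-\dd w_\gamma .
\end{equation}

\begin{thm}\label{C}
Assume that $D$ is snc and $\hph$ is bounded. Let $T<T_{\max}$ and let $\gamma$ be small.
\begin{itemize}
\item On $(0,T]\times M$ we have, uniformly in $\gamma$,
\begin{gather}
|\varphi_\gamma-t\psi_\gamma|\le C,\qquad n\log t-C\le\dot\varphi_\gamma-\psi_\gamma\le C/t,\label{C0}\\
C^{-1}t\,\tilde\omega_\gamma\le\omega_\gamma(t)\le e^{C/t}\,\tilde\omega_\gamma .\label{C2}
\end{gather}
\item There is an exponent $m\in(1,2]$ such that, for all $k$ and all compact $K\subset(0,T]\times M$,
\begin{equation}\label{rate}
0\le w_\gamma\le Ct\,(|\gamma|L)^m\ \text{ on }[0,T]\times M,\qquad\|\omega_\gamma(t)-\omega(t)\|_{C^k(K)}\le C_{K,k}|\gamma|^m .
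\end{equation}
\item One can take $m=2$ if $\eta=0$, and more generally if
\begin{equation}\label{H}
\text{the pull-back of $\eta$ to each $D_i$ is semipositive, or $\hat\omega$ is a K\"ahler current.}\tag{H}
\end{equation}
\item The exponent $2$ is optimal. If $N=1$ and $\hat\omega$ is any smooth K\"ahler form, then $w_\gamma\ge c_K\gamma^2$ on $K$, with $c_K>0$. Moreover, for all $x\in M$ there are $c,t_0>0$ such that $\max_{t_0\le t\le T}|\omega_\gamma(t)-\omega(t)|_\omega(x)\ge c\gamma^2$.
\end{itemize}
\end{thm}

For smooth $D$, \eqref{C2} improves the bounds $e^{\mp C/t^2}$ of \cite{LZ3}. Two questions remain open. We do not know whether the quadratic rate survives without \eqref{H} or for unbounded potentials. Nor do we know whether $\omega(t)$ is always complete in the setting of Theorem \ref{B}.

The estimates of \cite{LZ3} depend on $\|\hph\|_{L^\infty}$ and on the curvature of the model metric, so other tools are needed. The first is that the potential is \emph{concave in the cone angle}. A lower bound for one conical flow then controls all smaller angles, with a linear rate. The second is a Laplacian estimate on the logarithmic tangent bundle, which needs no curvature bound for a conical metric. As in Datar-Song \cite{DS}, we treat one component of $D$ at a time. The third is a Schwarz lemma with sharp constant, saying roughly that $|\partial L_i|^2\le L_i^2/(2t)$. The constant $\frac12$ is exactly what makes $tL_i^2$ an approximate supersolution of the heat equation, and this gives the exponent $2$.

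Maximal solutions and the use of Ko{\l}odziej's estimate along the flow come from \cite{GZ,DL}, and the concavity in time from \cite{GLZ,DGL1}. Flows with $\gamma=0$ have been constructed directly, under various hypotheses, by Lott-Zhang \cite{LoZ}, Chau-Li-Shen \cite{CLS}, Chau-Ge-Li-Shen \cite{CGLS} and Li-Shen-Zheng \cite{LSZ}. See also the recent preprint \cite{NC} on flows from currents on noncompact manifolds.

Section \ref{s2} contains the concavity properties and maximum principles. Sections \ref{s3} and \ref{s4} give the estimates for potentials and metrics. In section \ref{s5} we prove Theorem \ref{A} and the bounds \eqref{weakcusp}, \eqref{C0} and \eqref{C2}. Uniqueness is proved in section \ref{s6}, and the sharp rate in section \ref{s7}.

\section{Preliminaries}\label{s2}

Changing $\Omega$, or multiplying the Hermitian metrics by constants, adds $t$ times a smooth function to $\varphi_\gamma$. It does not affect $\omega_\gamma(t)$, $w_\gamma$, $T(\hat\omega)$ or $X_t$. So we fix $T<T_{\max}$, choose $\Omega$ with $\omega_T>0$, and choose $\gamma_0\in(0,\frac12]$ with
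\begin{equation}\label{ref}
C^{-1}\omega\le\omega_{\gamma t}\le C\omega\qquad(0\le t\le T,\ |\gamma|\le\gamma_0).
\end{equation}
We always assume $|\gamma|\le\gamma_0$, and we enlarge $T$ slightly when an estimate needs it. Constants do not depend on $\gamma$ or on the index $j$ below. Given a flow of metrics, $\tr$, $\Delta$ and $\langle\cdot,\cdot\rangle$ refer to the evolving metric, and
\[
\Box=\partial_t-\Delta,\qquad S=\tr\omega .
\]

By \cite{De} there are smooth strictly $\omega$-psh functions $\hph_j\searrow\hph$. Take $\ve_j\searrow0$ so small that $L_{ij}=-\log(|s_i|^2+\ve_j)\ge2$. By \cite{TZ} (see also \cite{GZ}), the equation
\begin{equation}\label{TC}
\dot\varphi_{\gamma j}=\log\frac{\omega_{\gamma j}(t)^n}{\Omega}-\sum_i(1-\gamma_i)L_{ij},\qquad
\omega_{\gamma j}(t)=\omega_{\gamma t}+\dd\varphi_{\gamma j},\qquad\varphi_{\gamma j}(0)=\hph_j,
\end{equation}
has a smooth solution on $[0,T]\times X$. The maximum principle shows that $\varphi_{\gamma j}\le\sup\hph_j+Ct$ and that $\varphi_{\gamma j}$ decreases in $j$. We define $\varphi_\gamma=\lim_j\varphi_{\gamma j}$. By Dini's lemma and the maximum principle, this does not depend on the choice of $\hph_j$ and $\ve_j$, and it is monotone in $\hph$. Each $\varphi_\gamma(t)$ is $\omega_{\gamma t}$-psh or identically $-\infty$. Put
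\[
u_\gamma=\varphi_\gamma-t\,\gamma\cdot L,\qquad\text{so that}\quad w_\gamma=\varphi-u_\gamma .
\]
On $M$ we have $\omega_\gamma(t)=\omega_t+\dd u_\gamma$, and \eqref{MA} turns into an equation which does not contain $\gamma$:
\begin{equation}\label{U}
(\omega_t+\dd u_\gamma)^n=e^{\dot u_\gamma+L}\,\Omega .
\end{equation}

\begin{lem}\label{conc}
On $[0,T]\times M$, the function $u_\gamma$ is concave in $\gamma$ and non-increasing in each $\gamma_i$. The functions $\varphi_{\gamma j}-nt\log t$ are concave in $t$.
\end{lem}

\begin{proof}
The data of \eqref{TC} are affine in $\gamma$ and $\log\det$ is concave. Hence $(1-\lambda)\varphi_{\gamma j}+\lambda\varphi_{\gamma'j}$ is a subsolution for the parameter $(1-\lambda)\gamma+\lambda\gamma'$, and it lies below the solution. This gives the concavity in $\gamma$.

Suppose $\gamma_i'\ge\gamma_i$ for all $i$, and let $v=\varphi_{\gamma'j}-t(\gamma'-\gamma)\cdot L$. For $t>0$, near a point where $v$ is finite, $v$ is smooth and $\omega_{\gamma t}+\dd v=\omega_{\gamma'j}(t)$. Since $L_i\ge L_{ij}$, it is a subsolution of \eqref{TC} there. The maximum principle gives $v\le\varphi_{\gamma j}$, and so $u_{\gamma'}\le u_\gamma$.

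Finally $\ddot\varphi_{\gamma j}=\tr\dot\omega_{\gamma j}$ and $\Box\ddot\varphi_{\gamma j}=-|\dot\omega_{\gamma j}|^2\le-\ddot\varphi_{\gamma j}^2/n$. Hence $\ddot\varphi_{\gamma j}\le n/t$, as in \cite{GLZ,DGL1}.
\end{proof}

The concavity in time gives, for $0<t<T$,
\begin{gather}
\frac{\varphi_{\gamma j}(T)-\varphi_{\gamma j}(t)}{T-t}+n\log\frac tT\le\dot\varphi_{\gamma j}(t)\le\frac{\varphi_{\gamma j}(t)-\hph}{t}+n,\label{dot}\\
\varphi_\gamma(t)\ge\Big(1-\frac tT\Big)\hph+\frac tT\,\varphi_\gamma(T)+nt\log\frac tT .\label{chord}
\end{gather}

Solutions, subsolutions and supersolutions $v$ of \eqref{MA} on $M$ are understood to be smooth with $\omega_{\gamma t}+\dd v>0$. The next lemma is a variant of \cite[Theorem 1.13]{DGL1}.

\begin{lem}\label{comp}
Let $v_1$ be a subsolution and $v_2$ a supersolution of \eqref{MA} on $(t_0,T]\times M$. Assume that $v_1-aL$ and $-v_2-aL$ are bounded above for every $a>0$, and that $\limsup_{t\to t_0}\sup_K(v_1-v_2)\le0$ for every compact $K\subset M$. Then $v_1\le v_2$.
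\end{lem}

\begin{proof}
Choose $b>0$ with $\omega_{\gamma t}-b'\theta\ge b\omega$ for $0\le b'\le2b$ and $t\le T$. By iteration it suffices to treat $t\le t_0+b$. There $v_3=-(b+t-t_0)L-Ct$ is a strict subsolution for large $C$, and so is $(1-\lambda)v_1+\lambda v_3$ for $0<\lambda<1$. Thus $z=(1-\lambda)v_1+\lambda v_3-v_2$ has no maximum with $t>t_0$. It tends to $-\infty$ at $D$, uniformly in $t$. Hence $z\le\lambda\sup(v_3-v_2)$, and this supremum is finite. Let $\lambda\to0$.
\end{proof}

We use the Chern-Lu inequality in the following form.

\begin{lem}\label{CL}
Let $\beta(t)$ be K\"ahler forms on an open set $U$ with $\partial_t\beta=-\Ric(\beta)+\chi$. Let $(E,H)$ be a Hermitian holomorphic bundle on $U$, let $\Phi:T_U\to E$ be holomorphic and nowhere zero, and put $G=\Phi^*H$. Then, for a $\beta$-unitary frame $(e_k)$,
\[
\Box\log\tr G\le\frac1{\tr G}\Big(\sum_{k,l}R^H(e_k,\bar e_k,\Phi e_l,\overline{\Phi e_l})-\langle\chi,G\rangle\Big).
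\]
\end{lem}

\begin{proof}
We have $\tr G=|\Phi|^2$ and $\partial_t|\Phi|^2=\langle\Ric(\beta)-\chi,G\rangle$. The Bochner formula for the holomorphic section $\Phi$ of $T_U^*\otimes E$ gives $|\Phi|^2\Delta\log|\Phi|^2\ge\langle\Ric(\beta),G\rangle-\sum R^H(e_k,\bar e_k,\Phi e_l,\overline{\Phi e_l})$.
\end{proof}

We end with the model metric. For $0\le c\le\frac12$ put $p_c(x)=cx-2\log\sigma_c(x)$, so that $\psi_\gamma=\sum p_{\gamma_i}(L_i)$. One computes
\begin{equation}\label{pc}
x\le\sigma_c(x)\le xe^{cx/2}\quad(x>0),\qquad
p_c''=\frac2{\sigma_c^2}\le-p_c'=\frac{2c}{e^{cx}-1}\le\frac2x\quad(x\ge2).
\end{equation}
In particular $\psi_0\le\psi_\gamma\le C$. Suppose that $D$ is snc. On $M$ we have $\dd\psi_\gamma=\sum(p_{\gamma_i}''\pp{L_i}+p_{\gamma_i}'\theta_i)$, and $\partial L_i=-dz_i/z_i+O(1)$ in adapted coordinates. After adding large constants to the $L_i$, we therefore have, for $0\le t\le T$,
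\begin{equation}\label{model}
\frac tC\,\tilde\omega_\gamma\le\omega_{\gamma t}+t\dd\psi_\gamma\le C\tilde\omega_\gamma,\qquad
\Big|\log\frac{\tilde\omega_\gamma^n}{\Omega}-\sum_i(1-\gamma_i)L_i-\psi_\gamma\Big|\le C .
\end{equation}

\section{Uniform estimates on metric potentials}\label{s3}

We show that $\cA_t$ detects whether the flow is alive at time $t$.

\begin{pro}\label{low}
Let $0<t\le T$, $\rho\in\cA_t$ and $\delta>0$. There is a constant $C$ such that $\varphi_{\gamma j}(t)\ge\rho-C$ for all $j$ and all $\gamma$ with $\omega_{\gamma t}+\dd\rho\ge\delta\omega$.
\end{pro}

\begin{proof}
The function $g=e^{(\rho-\varphi_{\gamma j}(t))/t}\,\omega_{\gamma j}(t)^n/\Omega$ is continuous on $X$. By \eqref{TC} and \eqref{dot}, $g\le e^{n+(\rho-\hph)/t+L}$, so $g$ is uniformly bounded in $L^p$. Choose a smooth $\tilde g$ with $g+1\le\tilde g\le g+2$. By Yau's theorem \cite{Y} we can solve
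\[
(\delta\omega+\dd v)^n=c\,\tilde g\,\Omega,\qquad\sup v=0 .
\]
The normalizing constant $c$ is uniformly bounded above and away from zero. Ko{\l}odziej's estimate \cite{K}, which bounds $v$ in terms of the $L^p$ norm of the density, gives $v\ge-C$.

The function $\varphi_{\gamma j}(t)-\rho-v$ attains its minimum outside $Z_\rho$. At that point $\omega_{\gamma j}(t)\ge\delta\omega+\dd v$, so $e^{(\varphi_{\gamma j}(t)-\rho)/t}g\ge c\tilde g\ge cg$. Hence the minimum is at least $t\log c$.
\end{proof}

The converse rests on the fact that a potential of positive mass lies above the potential of a K\"ahler current; compare Darvas-Xia \cite{DX}. We include a direct argument.

\begin{pro}\label{nec}
If $\varphi(T)\not\equiv-\infty$, then $\cA_t\ne\emptyset$ for all $0<t<T$.
\end{pro}

\begin{proof}
Write $\phi_j=\varphi_{0j}(t)$ and $\beta_j=\omega_{0j}(t)$. By \eqref{chord}, $\varphi(t)\not\equiv-\infty$. By \eqref{dot}, $\beta_j^n\ge f\Omega$, where $f=c\,e^{\varphi(T)/(T-t)}$ and $c>0$. Choose $\delta>0$ so small that $\omega_t-\delta\omega>0$ and
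\[
d:=\int_X\omega_t^n-\int_X(\omega_t-\delta\omega)^n<\int_Xf\Omega .
\]
By the Aubin-Yau theorem there are smooth $(\omega_t-\delta\omega)$-psh functions $v_j$ with
\[
(\omega_t-\delta\omega+\dd v_j)^n=e^{v_j-\phi_j}\beta_j^n .
\]
The maximum principle gives $v_j\le\phi_j$. Therefore
\[
\int_X(1-e^{v_j-\phi_j})f\Omega\le\int_X(1-e^{v_j-\phi_j})\beta_j^n=d .
\]
By dominated convergence, no subsequence of $\sup v_j$ tends to $-\infty$. So a subsequence of $v_j$ converges in $L^1$ to a quasi-psh function $\rho_0\le\varphi(t)$ with $\omega_t+\dd\rho_0\ge\delta\omega$.

For a function $\rho$ write $f_\rho=e^{(\rho-\hph)/t+L}$. Jensen's inequality in time gives
\[
\int_Xe^{(\phi_j-\hph_j)/t+\sum_iL_{ij}}\,\Omega\le\frac1t\int_0^t\!\!\int_X\omega_{0j}(\tau)^n\,d\tau\le C .
\]
So $f_{\rho_0}\in L^1$ by Fatou's lemma. For small $a>0$, the function $\rho_1=\rho_0+a(\hph-tL)$ still defines a K\"ahler current, and $f_{\rho_1}^{1/(1-a)}\le Cf_{\rho_0}$.

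Now we apply the equisingular approximation theorem \cite[Theorem 2.2.1]{DPS} to a multiple of $\rho_1$. For any $k>0$ it gives a quasi-psh $\rho_2\ge\rho_1$, smooth outside a proper analytic set $Z$, with an arbitrarily small loss of positivity and with $e^{-k\rho_1}-e^{-k\rho_2}\in L^1$. Then $e^{k(\rho_2-\rho_1)}\in L^1$. For large $k$, H\"older's inequality gives $f_{\rho_2}\in L^p$ with $p>1$. By \cite[Lemma 2.1]{DP} there is a quasi-psh function with logarithmic poles on $Z\cup D$ which is smooth elsewhere. Adding a small multiple of it to $\rho_2$, we obtain an element of $\cA_t$.
\end{proof}

\section{High order uniform estimates}\label{s4}

In this section we work with the smooth flows $\omega_{\gamma j}(t)$. Put $r_i=|s_i|^2+\ve_j$ and $\alpha_i=|s_i|^2\pp{L_i}$. The form $\alpha_i$ is smooth on $X$, semipositive and of rank at most one. We have
\begin{equation}\label{ddL}
-\dd L_{ij}=\frac{\ve_j}{r_i^2}\alpha_i-\frac{|s_i|^2}{r_i}\theta_i .
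\end{equation}
So $\omega_{\gamma j}(t)$ satisfies the equation of Lemma \ref{CL} with
\begin{equation}\label{chi}
\chi\ge\sum_i(1-\gamma_i)\frac{\ve_j}{r_i^2}\alpha_i-C\omega .
\end{equation}

\begin{lem}\label{evol}
We have $\Box\log S\le CS$. If $D_i$ is smooth, then
\[
Y_i=\frac{r_i^{-1}\tr\alpha_i+S}{\sigma_{\gamma_i}(L_{ij})^2}\qquad\text{satisfies}\qquad\Box\log Y_i\le CS-2Y_i .
\]
The constant $C$ does not depend on the initial datum.
\end{lem}

\begin{proof}
The first inequality is Lemma \ref{CL} for the identity map of $(T_X,\omega)$.

For the second, write $r=r_i$, $\ve=\ve_j$, $c=\gamma_i$ and $a=\tr\alpha_i$. The form $\pp{L_i}+\omega$ is a smooth Hermitian metric on the bundle $T_X(-\log D_i)$ over all of $X$. Hence
\[
E=\big(T_X(-\log D_i)\otimes\mathcal O(D_i)\big)\oplus T_X
\]
carries a smooth metric $H$ independent of $\gamma$ and $j$. The map $\Phi(\xi)=(s_i\xi,\sqrt\ve\,\xi)$ is holomorphic, and $\Phi^*H=\alpha_i+r\omega$. Since $\langle\alpha_i,\alpha_i\rangle=a^2$, Lemma \ref{CL} and \eqref{chi} give
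\[
\Box\log(a+rS)\le CS-(1-c)\frac{\ve}{r^2}\,\frac{a^2}{a+rS}.
\]
Together with \eqref{ddL}, this yields
\[
\Box\big(\log(a+rS)+(1-c)L_{ij}\big)\le CS+(1-c)\frac\ve{r^2}\,\frac{arS}{a+rS}\le(C+1)S .
\]
By \eqref{ddL} and \eqref{pc},
\[
\Delta\, p_c(L_{ij})\ge p_c''\frac{|s_i|^2a}{r^2}-p_c'\frac{\ve a}{r^2}-CS\ge p_c''\frac ar-CS\ge2Y_i-C'S .
\]
It remains to note that $\log Y_i=\log(a+rS)+(1-c)L_{ij}+p_c(L_{ij})$.
\end{proof}

\begin{pro}\label{lap}
Let $\rho\in\cA_{t_0}$, or let $t_0=0$ and $\rho$ be a constant. Assume $\omega_{\gamma t_0}+\dd\rho\ge\delta\omega$ and $\rho\le\varphi_{\gamma j}(t_0)$. Put
\[
F=\varphi_{\gamma j}-(t-t_0)(\dot\varphi_{\gamma j}-n)-\rho .
\]
Then $F\ge0$ and $(t-t_0)S\le e^{AF}$ for $t_0\le t\le T$. If $D_i$ is smooth, also $2(t-t_0)Y_i\le e^{AF}$. Here $A=(C+1)/\delta$, with $C$ from Lemma \ref{evol}.
\end{pro}

\begin{proof}
We have $\Box F=\tr(\omega_{\gamma t_0}+\dd\rho)\ge\delta S$ and $F(t_0)\ge0$, and $F\to+\infty$ at the poles of $\rho$. So $F\ge0$. Next,
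\[
\Box\big(\log((t-t_0)S)-AF\big)\le\frac1{t-t_0}-S .
\]
At the maximum of the function in brackets we get $(t-t_0)S\le1$, so this maximum is nonpositive. The same argument applies to $\log(2(t-t_0)Y_i)-AF$.
\end{proof}

\begin{pro}\label{high}
Let $0<t_0<t_1\le T$ and $\rho\in\cA_{t_0}\cap\cA_{t_1}$. Consider those $\gamma$ for which $\omega_{\gamma t}+\dd\rho\ge\delta\omega$ at $t=t_0,t_1$. For a compact interval $I\subset(t_0,t_1)$ we have
\begin{equation}\label{zero}
|\varphi_{\gamma j}|+|\dot\varphi_{\gamma j}|\le C_I|\rho|+C\quad\text{on }I\times X,
\end{equation}
where $C_I$ depends only on $I,t_0,t_1$. On compact subsets of $(t_0,t_1)\times(X\setminus Z_\rho)$, the metrics $\omega_{\gamma j}(t)$ are uniformly equivalent to $\omega$, and the $\varphi_{\gamma j}$ are uniformly bounded in every $C^k$.
\end{pro}

\begin{proof}
Proposition \ref{low} at $t_0$ and $t_1$ and the concavity in time give $\rho-C\le\varphi_{\gamma j}\le C$ on $[t_0,t_1]$. The derivative of a concave function lies between its difference quotients, so \eqref{zero} follows. Proposition \ref{lap}, applied to $\rho-C$, bounds $S$ locally outside $Z_\rho$. The volume forms are locally bounded by \eqref{TC} and \eqref{zero}. Hence the metrics are locally uniformly equivalent to $\omega$. The interior parabolic Evans-Krylov and Schauder estimates (see \cite{BoG}) finish the proof.
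\end{proof}

\section{Existence and convergence}\label{s5}

\begin{proof}[Proof of Theorem \ref{A}]
If $\varphi(t)\not\equiv-\infty$, then $t\le T(\hat\omega)$ by Proposition \ref{nec}. Since $u_\gamma\le\varphi$, the first assertion follows.

Let $T<T(\hat\omega)$. After increasing $T$ there is $\rho\in\cA_T$. After decreasing $\gamma_0$, Proposition \ref{low} gives $\varphi_\gamma(T)\ge\rho-C$. By \eqref{chord}, the $\varphi_\gamma(t)$ are uniformly bounded in $L^1$ for $t\le T$. The convergence to $\hph$ follows from \eqref{chord} and $\varphi_\gamma\le\varphi_{\gamma j}$. For $\gamma\neq0$ put $\gamma^*=\gamma_0\gamma/|\gamma|$. By Lemma \ref{conc}, wherever $u_{\gamma^*}$ is finite,
\begin{equation}\label{lin}
0\le w_\gamma\le\frac{|\gamma|}{\gamma_0}\,(\varphi-u_{\gamma^*}).
\end{equation}
In view of \eqref{defw}, this proves the $L^1$ estimate.

By Proposition \ref{nec}, $X_t\ne\emptyset$ for $0<t<T$. Its complement is an intersection of analytic sets, so it is analytic. Let $\rho\in\cA_t$. By Skoda's integrability theorem, $e^{c|\rho-\hph|}\in L^1$ for some $c>0$. H\"older's inequality then shows that $\rho\in\cA_{t'}$ for all $t'$ near $t$. Hence $\mathcal U$ is open, and Proposition \ref{high} applies near each of its points when $\gamma$ is small. So, near a compact set $K\subset\mathcal U$ and for $\gamma_0$ small enough, $\varphi_{\gamma j}\to\varphi_\gamma$ smoothly, with bounds independent of $\gamma$. By \eqref{U},
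\begin{equation}\label{weq}
\dot w_\gamma=\int_0^1\Delta_{\lambda\omega(t)+(1-\lambda)\omega_\gamma(t)}\,w_\gamma\;d\lambda .
\end{equation}
Near $K$ this linear equation is uniformly parabolic, with coefficients bounded in every $C^k$. Interior estimates and \eqref{lin} give the $C^k$ estimate.

Finally, by \eqref{zero}, both $\dot\varphi$ and $\log(\omega(t)^n/\Omega)=\dot\varphi+L$ are locally integrable on $(0,T(\hat\omega))\times X$, and $\dot\varphi$ is the distributional derivative of $\varphi$. Here $\omega(t)^n$ is computed on $X_t$. Applying $\dd$ gives $(CKRF_0^\eta)$, where as usual $\Ric(\omega(t))=\Ric(\Omega)-\dd\log(\omega(t)^n/\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, except uniqueness]
By Skoda's theorem, $e^{-c\hph}\in L^1$ for all $c>0$. Since $(X,D)$ is log canonical, $\rho=-aL$ belongs to $\cA_t$ for all $0<t\le T$ and all small $a>0$. By \eqref{ref}, $\omega_{\gamma t}+\dd\rho\ge\delta\omega$ with $\delta$ independent of $a$, $t$ and $\gamma$. Thus $T(\hat\omega)=T_{\max}$ and $X_t=M$. By Proposition \ref{high}, $\varphi_\gamma$ is a smooth tame solution on $(0,T]\times M$.

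Let $D$ be snc. In Proposition \ref{lap} the constant $A$ is independent of $a$, and so is $C_I$ in \eqref{zero}. Letting $j\to\infty$, we get on compact time intervals
\[
\log\tr_{\omega_\gamma(t)}\tilde\omega_\gamma\le CaL+C_a,\qquad|\dot\varphi_\gamma-\psi_\gamma|\le CaL+C_a .
\]
By \eqref{model}, the second bound controls $\omega_\gamma(t)^n/\tilde\omega_\gamma^n$. As $a$ is arbitrary, \eqref{weakcusp} follows.
\end{proof}

\begin{proof}[Proof of \eqref{C0} and \eqref{C2}]
We use the barriers of \cite{LZ3}. By \eqref{model},
\[
\inf\hph+t\psi_\gamma+nt\log t-Ct\qquad\text{and}\qquad\sup\hph+t\psi_\gamma+Ct
\]
are a subsolution and a supersolution of \eqref{MA}. The hypotheses of Lemma \ref{comp} with $t_0=0$ follow from \eqref{chord}, from $\varphi_\gamma\le\varphi_{\gamma j}$ and from Dini's lemma. So $|\varphi_\gamma-t\psi_\gamma|\le C$. Then \eqref{dot}, used with a slightly larger $T$, gives the rest of \eqref{C0}.

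Apply Proposition \ref{lap} with $t_0=0$ and $\rho=\inf\hph$, and let $j\to\infty$. The limit $F=\varphi_\gamma-t\dot\varphi_\gamma+nt-\inf\hph$ is bounded by \eqref{C0}. Write $Q_i=|\partial L_i|^2_{\omega_\gamma(t)}$. For the flow $\omega_\gamma(t)$ on $M$ we obtain
\begin{equation}\label{crude}
0\le F\le C,\qquad\Box F=S,\qquad tS\le C,\qquad tQ_i\le C\sigma_{\gamma_i}(L_i)^2 .
\end{equation}
Thus $\tr\tilde\omega_\gamma\le C/t$. Since $\omega_\gamma(t)^n\le e^{C/t}\tilde\omega_\gamma^n$, we get \eqref{C2}. These constants depend on $\hph$ only through a bound for $\|\hph\|_{L^\infty}$.
\end{proof}

\section{Uniqueness}\label{s6}

We begin with an observation. Let $v$ be smooth on $M$ with $\dd v\ge-C\omega$, and let $v-aL$ be bounded above for every $a>0$. Then $v$ is bounded above, and so extends to a quasi-psh function on $X$. Indeed, for $a\le1$ the functions $v-aL$ extend to $C'\omega$-psh functions. They are uniformly bounded on a fixed ball in $M$, hence uniformly bounded above on $X$.

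\begin{proof}[End of the proof of Theorem \ref{B}]
Let $v$ be a tame solution which tends to $\hph$ in $L^1$. Then each $v(t)$ extends to an $\omega_{\gamma t}$-psh function with zero Lelong numbers.

Since $\varphi_{\gamma j}$ is a supersolution of \eqref{MA}, Lemma \ref{comp} gives
\[
v(t)\le\varphi_{\gamma j}(t)+\sup_X\big(v(t_0)-\varphi_{\gamma j}(t_0)\big)\qquad(t\ge t_0>0).
\]
Let $t_0\to0$, using Hartogs' lemma, and then let $j\to\infty$. We obtain $v\le\varphi_\gamma$.

Next we show that $v$ satisfies \eqref{chord}. Let $\tilde v$ be the maximal solution started at time $t_0>0$ from $v(t_0)$. By section \ref{s5} it is smooth on $(t_0,T]\times M$, and $v\le\tilde v$ as above. It is bounded above and lies below its smooth approximations. Since $v(t_0)$ is continuous on $M$, Dini's lemma shows that Lemma \ref{comp} applies to the pair $\tilde v,v$. Thus $v=\tilde v$, and so $\ddot v\le n/(t-t_0)$. Letting $t_0\to0$, we see that $v-nt\log t$ is concave in $t$. Hence \eqref{chord} holds for $v$ almost everywhere, and then everywhere, because both sides are quasi-psh.

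Finally put $\lambda=t_0/T$, and for $t_0<t\le T$ let
\[
v_1(t)=(1-\lambda)\varphi_\gamma(t')+\lambda v(T)+n(t-t_0)\log(1-\lambda)+nt_0\log\lambda,\qquad t'=\frac{t-t_0}{1-\lambda}.
\]
As $\omega_{\gamma t}=(1-\lambda)\omega_{\gamma t'}+\lambda\omega_{\gamma T}$, we have $\omega_{\gamma t}+\dd v_1\ge(1-\lambda)\omega_\gamma(t')$. So $v_1$ is a subsolution, and it is bounded above. By \eqref{chord} for $v$, the inequality $\varphi_\gamma\le\varphi_{\gamma j}$ and Dini's lemma, the pair $v_1,v$ satisfies the initial condition of Lemma \ref{comp}. Therefore $v_1\le v$. Letting $t_0\to0$ gives $\varphi_\gamma\le v$.
\end{proof}

\begin{rem}\label{sharp}
Let $N=1$, let $D$ be smooth, and take $\hph=-c\sqrt L$ with $c>0$ small. Then $\hph+Ct$ is a supersolution for $\gamma=0$, so $\varphi(t)\le-c\sqrt L+Ct$. If $\omega(t)\le C\tilde\omega_0$, the observation above would make $C\psi_0-\varphi(t)$ bounded above, which is false. So the limit need not be a cusp metric when $\hph$ is unbounded. Similar examples appear in \cite{DGL2}.

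Also, $e^{C/t}$ in \eqref{C2} cannot be replaced by $e^{C/t^b}$ with $b<1$. Otherwise $|\dot\varphi|$ would be locally bounded by an integrable function of $t$, and every bounded $\hph$ would be continuous on $M$.
\end{rem}

\section{Rate of convergence}\label{s7}

We now prove the remaining assertions of Theorem \ref{C}. The maximal solution starting from $\hph_j$ lies between $\varphi_\gamma$ and $\varphi_{\gamma j}$, so it converges to $\varphi_\gamma$. If $\hat\omega\ge\delta\omega$ with $0<\delta<1$, we may choose $\hph_j$ with $\omega+\dd\hph_j\ge\delta\omega$. Our upper bounds for $w_\gamma$ will depend on $\hph$ only through $\|\hph\|_{L^\infty}$ and this $\delta$. So we may assume that $\hat\omega$ is a smooth K\"ahler form and $\hph_j=\hph$. Then $\varphi_\gamma$ is continuous on $[0,T]\times M$ by \eqref{chord}.

If $\hat\omega\ge\delta\omega$, then for the smooth flows $\log S-AF$ attains its maximum at $t=0$. In the limit this gives
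\begin{equation}\label{Sbd}
S\le C\qquad\text{if }\hat\omega\ge\delta\omega .
\end{equation}

Unless stated otherwise, $\Box$ now refers to $\omega_\gamma(t)$. By \eqref{crude}, $\Box(L+CF+t)\ge1$ for large $C$. Subtracting small multiples of this function, we obtain the following maximum principle.
\begin{itemize}
\item[(MP)] Let $z$ be smooth and bounded above on $(t_0,T]\times M$. If $\Box z\le0$ on $\{z>0\}$ and $\limsup_{t\to t_0}z\le0$ locally uniformly, then $z\le0$.
\end{itemize}

The key step is the following sharp form of the last bound in \eqref{crude}.

\begin{pro}\label{schwarz}
Assume \eqref{H}. At the points of $(0,T]\times M$ where $|\gamma|L_i\le1$,
\[
2tQ_i\le L_i^2\Big(1+C\big(t+L_i^{-1/2}+|\gamma|^2L_i^2\big)\Big).
\]
\end{pro}

\begin{proof}
Write $x=L_i$, $Q=Q_i$ and $\sigma=\sigma_{\gamma_i}$. Fix a number $\Lambda\ge1$ with $|\gamma|\Lambda\le1$. The constants below do not depend on $\Lambda$. Put
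\[
G=\pp{x}+\Lambda\omega,\qquad Y=\frac{\tr G}{\sigma(x+\Lambda)^2}=\frac{Q+\Lambda S}{\sigma(x+\Lambda)^2}.
\]

\emph{The curvature term.} In a chart from a fixed finite cover of $X$, write $x=-\log|f|^2+h$ with $f$ holomorphic and $h$ smooth. Multiplying $f$ by the exponential of a linear function, we may assume $\partial h=0$ at a given point, while the derivatives of $h$ stay uniformly bounded. Then $G=\Phi^*H$, where
\[
\Phi(\xi)=(-df(\xi)/f,\ \xi)\in\mathbb C\oplus\mathbb C^n,\qquad|(b,\xi)|_H^2=|b+\partial h(\xi)|^2+\Lambda|\xi|^2_\omega .
\]
At the given point $H=\operatorname{diag}(1,\Lambda\omega)$. Let $v=(b,\xi)$ be constant and $|\zeta|_\omega=1$. Then $|\partial_\zeta\partial_{\bar\zeta}H(v,\bar v)|\le C(|b||\xi|+\Lambda|\xi|^2)$. The components of the covector $\partial_\zeta H(v,\cdot)$ along $\mathbb C$ and $\mathbb C^n$ are at most $C|\xi|$ and $C(|b|+\Lambda|\xi|)$. Hence
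\[
R^H(\zeta,\bar\zeta,v,\bar v)=-\partial_\zeta\partial_{\bar\zeta}H(v,\bar v)+|\partial_\zeta H(v,\cdot)|^2_{H^{-1}}\le C\big(|b|^2/\Lambda+\Lambda|\xi|^2\big).
\]
If $\eta\ge-\kappa\,\omega_\gamma(t)$ at the point, Lemma \ref{CL} gives
\[
\Box\log\tr G\le CS\Big(\frac1\Lambda+\frac{\Lambda S}{\tr G}\Big)+\kappa .
\]
By \eqref{pc}, at $x+\Lambda$ we have $\sigma\ge\Lambda$ and $0\le(2\log\sigma)'\le3/\Lambda$. So
\[
\Box\big(-2\log\sigma(x+\Lambda)\big)\le-\frac{2Q}{\sigma(x+\Lambda)^2}+\frac{CS}\Lambda\le-2Y+\frac{C'S}\Lambda .
\]
On the set $\{2tY\ge1\}$ we have $\tr G\ge\Lambda^2/(2t)$. Using $tS\le C$, we get there
\[
\Box\log Y\le-2Y+\frac C{t\Lambda}+\kappa .
\]

\emph{The twisting term.} If $\hat\omega\ge\delta\omega$, we can take $\kappa=C$ by \eqref{Sbd}. If the pull-back of $\eta$ to $D_i$ is semipositive, then
\[
\eta(\xi,\bar\xi)\ge-C|s_i|\,|\xi|_\omega\big(|\xi|_\omega+|\partial x(\xi)|\big).
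\]
By \eqref{crude} and \eqref{pc} we can then take $\kappa=Ce^{-x/2}\sigma(x)/t\le C'/(tx)$. We claim that $\Lambda\le Cx$ on $\{2tY\ge1\}$. This is clear if $x\ge\Lambda$. Otherwise $\sigma(x)\le2x$, and the claim follows from $\Lambda^2\le2t\tr G\le C(x^2+\Lambda)$. So in both cases
\[
\Box\log Y\le-2Y+\frac{C_1}{t\Lambda}+C_1\qquad\text{on }\{2tY\ge1\}.
\]

\emph{Conclusion.} For $t_0>0$ let $z=\log(2(t-t_0)Y)-\log(1+C_1/\Lambda)-C_1t$. It is bounded above by \eqref{crude}, and $\Box z\le0$ on $\{z>0\}$. Apply (MP) and let $t_0\to0$. This gives
\[
2tQ\le(1+C_1/\Lambda)\,e^{C_1t}\,\sigma(x+\Lambda)^2\quad\text{on }(0,T]\times M .
\]
At a given point with $|\gamma|x\le1$, take $\Lambda=\sqrt x$ and use $\sigma(y)^2\le y^2(1+C\gamma_i^2y^2)$ for $\gamma_iy\le2$.
\end{proof}

\begin{proof}[Proof of \eqref{rate}]
Write $w=w_\gamma$ and $g=|\gamma|>0$. We know that $w\ge0$. Since $\dot w=\log(\omega(t)^n/\omega_\gamma(t)^n)$, the concavity of $\log\det$ gives
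\begin{equation}\label{subsup}
\Delta_{\omega(t)}w\le\dot w\le\Delta_{\omega_\gamma(t)}w .
\end{equation}
The function $w-t\gamma\cdot L=\varphi-\varphi_\gamma$ is bounded above by \eqref{C0}, and $\Box(w-t\gamma\cdot L)\le CgtS\le C'g$. So (MP) gives
\begin{equation}\label{first}
w\le CtgL .
\end{equation}

Suppose that we have $c\in(0,1]$ and a function $W(t,x)$ such that, for each $i$,
\begin{equation}\label{bar}
C^{-1}tL_i^m\le W(t,L_i)\le CtL_i^m,\qquad\Box W(t,L_i)\ge-C\qquad\text{where }gL_i\le c .
\end{equation}
Then $\sum_iW(t,L_i)+NCt$ is a supersolution of $\Box$ on $U=\{g\max_iL_i<c\}\Subset M$, and it is comparable to $tL^m$ there. Outside $U$ we have $gL\ge c$, so $w\le Ct(gL)^m$ by \eqref{first}. The maximum principle on $[0,T]\times\overline U$ extends this bound to $U$. Interior estimates for \eqref{weq} then give the bound for the metrics.

It remains to find $W$. For any $\eta$, take $c=1$ and $W=tx^m$. By \eqref{crude},
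\[
\Box W(t,L_i)\ge\big(1-C(m-1)\big)L_i^m-CL_i^{m-1}.
\]
So \eqref{bar} holds if $m>1$ is close to $1$.

Under \eqref{H} we take $m=2$, $c=(12B)^{-1/2}$ and
\[
W=te^{Bt}f(x),\qquad f(x)=x^2+Bx^{3/2}-Bg^2x^4,
\]
with $B$ large. For $B^2\le x\le c/g$ we have $f\ge x^2/2$, $|f'|\le4x$ and $1\le f''\le3$. Moreover
\[
f-\tfrac12x^2f''=\tfrac58Bx^{3/2}+5Bg^2x^4 .
\]
By Proposition \ref{schwarz}, with $x=L_i$ and $C$ independent of $B$,
\[
e^{-Bt}\,\Box W=(1+Bt)f-tQ_if''-tf'\tr\theta_i\ge\Big(\frac B2-C\Big)x^2\big(t+x^{-1/2}+g^2x^2\big)\ge0 .
\]
For $x\le B^2$, $\Box W$ is bounded by \eqref{crude}. So \eqref{bar} holds.
\end{proof}

\begin{proof}[Proof of the optimality of the exponent $2$]
Let $N=1$ and let $\hat\omega$ be a smooth K\"ahler form. We may take $\omega=\hat\omega$ and $\hph=0$. We may also choose $\Omega$ so that, near $D$,
\[
\mu:=e^L\Omega=n\,\omega^{n-1}\wedge\pp{L}.
\]
Neither change affects $w_\gamma$. In Steps 1--4 the time $t$ is small, and $Q=|\partial L|^2_{\omega(t)}$. The aim is to reverse Proposition \ref{schwarz} in the region $tL\ge1$.

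\emph{Step 1: a lower bound for the metric.} For the smooth flows, $\Box\log S\le CS$ and $S(0)=n$. So $S\le2n$ on a uniform time interval. Consider the maximum of $e^{-C't}|\xi|^2_{\omega_{0j}(t)}/|\xi|^2_\omega$ over this interval and all nonzero $(1,0)$-covectors $\xi$. Extend a maximizing $\xi$ with constant coefficients in a chart from a fixed finite cover. Lemma \ref{CL} with $E=\mathbb C$ gives $\Box\log|\xi|^2_{\omega_{0j}(t)}\le CS$, while $|\Delta\log|\xi|^2_\omega|\le CS$. So for large $C'$ the maximum is at $t=0$. Thus $\omega(t)\ge e^{-Ct}\omega$. Since $Q\,\omega(t)^n=n\,\omega(t)^{n-1}\wedge\pp{L}$, it follows that
\begin{equation}\label{Qlow}
\log Q\ge-\dot\varphi-Ct\qquad\text{near }D .
\end{equation}

\emph{Step 2: an upper barrier.} Fix a large number $L_0$. On $\{L>L_0\}$ put $y=L-L_0$, $\sigma=\sigma_\gamma(y)$ and $\ell=(2\log\sigma)'$. Then $\ell'=-2/\sigma^2$, $\ell''=2\ell/\sigma^2$ and $\ell^2=\gamma^2+4/\sigma^2$. Let
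\[
V=\int_0^t\log(2\tau+d)\,d\tau-2t\log\sigma+t\sqrt\ell+C_1t^2,\qquad d=C_2e^{-L_0}.
\]
We have $|V_y|\le t(\ell+\ell^{3/2})$ and $V_{yy}\le2t\sigma^{-2}(1+\sqrt\ell/2)$. Hence
\[
\omega_t+\dd V\le\beta:=\big(1+Ct+Ct\ell^{3/2}\big)\omega+\frac{2t}{\sigma^2}\Big(1+\frac{\sqrt\ell}2\Big)\pp{L}.
\]
By \eqref{pc}, $\omega^n\le d\,\sigma^{-2}\mu$ if $C_2$ is large. Since $\log(1+z)\le3z^{1/3}$, we have $n\log(1+Ct\ell^{3/2})\le\sqrt\ell/2$ for small $t$. So for large $C_1$,
\[
\log\frac{\beta^n}\mu\le\log\frac{2t+d}{\sigma^2}+\sqrt\ell+2C_1t=\dot V .
\]
By \eqref{U} and the concavity of $\log\det$, we get $(\partial_t-\tr_\beta\dd)(u_\gamma-V)\le0$. The function $u_\gamma-V$ vanishes at $t=0$ and is bounded above by \eqref{C0}. It is nonpositive for small $y$, because $u_\gamma\le Ct$. As $\beta\ge\omega$, the function $L+Ct$ is a barrier at $D$. The maximum principle gives $u_\gamma\le V$.

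At a given point with $L$ large and $tL\ge1$, take $L_0=\sqrt L$. Then
$\int_0^t\log(1+\frac d{2\tau})\,d\tau\le\sqrt{2dt}\le CtL^{-1/2}$. Hence, for all small $\gamma\ge0$,
\begin{equation}\label{upV}
u_\gamma\le t(\log2t-1)-2t\log\sigma_\gamma(L-\sqrt L)+Ct\big(t+L^{-1/2}+\sqrt\gamma\big).
\end{equation}

\emph{Step 3: the reverse Schwarz inequality.} Fix $t$ and a point with $L$ large and $tL\ge1$. Put $q=t+L^{-1/2}$, which we may assume is at most $\frac14$, and $b(\tau)=\dot\varphi(\tau)-\log(2\tau/L^2)$. By \eqref{Qlow} and Proposition \ref{schwarz}, by \eqref{upV} with $\gamma=0$, and by Lemma \ref{conc}, respectively,
\begin{equation}\label{bb}
b\ge-Cq\ \text{ on }(0,t],\qquad\int_0^tb\,d\tau\le Cqt,\qquad b'(\tau)\le\frac n\tau .
\end{equation}
The last bound gives $b\ge b(t)-2n\sqrt q$ on $[(1-\sqrt q)t,t]$. The first two then give $b(t)\le C\sqrt q$. By \eqref{Qlow},
\begin{equation}\label{rev}
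2tQ\ge L^2\big(1-C\sqrt t-CL^{-1/4}\big)\qquad(L\text{ large},\ tL\ge1).
\end{equation}

\emph{Step 4: a lower barrier for $w_\gamma$.} Let $R=R_0/\gamma$. On $\{L=R\}$, for $t\ge1/R$, the first bound in \eqref{bb} and \eqref{upV} give
\[
w_\gamma\ge2t\log\frac{2\sinh(R_0/4)}{R_0}-Ct\ge t,
\]
if $R_0$ is a large constant. Since $w_\gamma\ge0$, we have $w_\gamma\ge t-1/R$ on $\{L=R\}$ for all small $t$.

Now let $\Box$ refer to $\omega(t)$. Choose $C_3>0$ with $\Box(L+C_3t)\ge0$, and put
\[
W=te^{-B\sqrt t}\big(L^2-BL^{7/4}\big)-L-C_3t .
\]
Where $W>0$ we have $tL>1$ and $z:=BL^{-1/4}<1$. So for large $B$ we may use \eqref{rev} there. With $C$ independent of $B$, it gives
\[
e^{B\sqrt t}L^{-2}\,\Box W\le\Big(1-\frac B2\sqrt t\Big)(1-z)-\Big(1-\frac{21}{32}z\Big)+C\sqrt t+\frac{Cz}B .
\]
The right side is nonpositive if $B$ is large and $B\sqrt t\le\frac14$. Moreover $W\le R^2w_\gamma$ on $\{L=R\}$ and at $t=0$, and $\Box w_\gamma\ge0$ by \eqref{subsup}. The maximum principle gives
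\[
w_\gamma\ge R_0^{-2}\gamma^2\,W\qquad\text{on }\{L\le R\},\text{ for small }t .
\]

\emph{Step 5: conclusion.} The function $W$ does not depend on $\gamma$, and for each small $t>0$ it is positive at some point of $M$. The parabolic Harnack inequality for the nonnegative solution $w_\gamma$ of \eqref{weq} on the connected manifold $M$ now gives $w_\gamma\ge c_K\gamma^2$ on every compact $K\subset(0,T]\times M$. Finally, at a fixed point $x\in M$, \eqref{rate} with $m=2$ yields
\[
\int_{t_0}^T\log\frac{\omega(t)^n}{\omega_\gamma(t)^n}\,dt=w_\gamma(T)-w_\gamma(t_0)\ge(c-Ct_0)\gamma^2 .
\]
Choose $t_0<c/(2C)$. By \eqref{C2} the two metrics are uniformly equivalent to $\omega$ at $x$ for $t_0\le t\le T$. The last assertion of Theorem \ref{C} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} O. Biquard and H. Guenancia, \emph{Degenerating K\"ahler-Einstein cones, locally symmetric cusps, and the Tian-Yau metric}, arXiv:2108.13318.

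\bibitem{BoG} S. Boucksom and V. Guedj, \emph{Regularizing properties of the K\"ahler-Ricci flow}, in: An introduction to the K\"ahler-Ricci flow, Lecture Notes in Math. 2086, Springer, 2013.

\bibitem{Cao} H.-D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985).

\bibitem{CGLS} A. Chau, H. Ge, K.-F. Li and L. Shen, \emph{The K\"ahler-Ricci flow with log canonical singularities}, arXiv:1906.04343.

\bibitem{CLS} A. Chau, K.-F. Li and L. Shen, \emph{K\"ahler-Ricci flow of cusp singularities on quasi projective varieties}, arXiv:1708.02717.

\bibitem{CW} X. Chen and Y. Wang, \emph{On the long time behaviour of the conical K\"ahler-Ricci flows}, arXiv:1402.6689.

\bibitem{DX} T. Darvas and M. Xia, \emph{The volume of pseudoeffective line bundles and partial equilibrium}, Geom. Topol. 28 (2024).

\bibitem{DS} V. Datar and J. Song, \emph{A remark on K\"ahler metrics with conical singularities along a simple normal crossing divisor}, arXiv:1309.5013.

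\bibitem{De} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992).

\bibitem{DP} J.-P. Demailly and M. P\u{a}un, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004).

\bibitem{DPS} J.-P. Demailly, T. Peternell and M. Schneider, \emph{Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. 12 (2001).

\bibitem{DGL1} E. Di Nezza, V. Guedj and C. H. Lu, \emph{K\"ahler-Ricci flow: from divisors to cusps}, arXiv:2606.15816.

\bibitem{DGL2} E. Di Nezza, V. Guedj and C. H. Lu, \emph{Geometric smoothing by the K\"ahler-Ricci flow}, arXiv:2607.08325.

\bibitem{DL} E. Di Nezza and C. H. Lu, \emph{Uniqueness and short time regularity of the weak K\"ahler-Ricci flow}, Adv. Math. 305 (2017).

\bibitem{GLZ} V. Guedj, C. H. Lu and A. Zeriahi, \emph{Pluripotential K\"ahler-Ricci flows}, Geom. Topol. 24 (2020).

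\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Regularizing properties of the twisted K\"ahler-Ricci flow}, J. Reine Angew. Math. 729 (2017).

\bibitem{Gu} H. Guenancia, \emph{K\"ahler-Einstein metrics: from cones to cusps}, arXiv:1504.01947.

\bibitem{Ji} Y. Ji, \emph{Small angle limits of negatively curved K\"ahler-Einstein metrics with crossing edge singularities}, arXiv:2101.08404.

\bibitem{K} S. Ko{\l}odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998).

\bibitem{LSZ} C. Li, L. Shen and T. Zheng, \emph{The K\"ahler-Ricci flow on log canonical pairs of general type}, J. Funct. Anal. 285 (2023).

\bibitem{LZZ} J. Liu, S. Zhang and X. Zhang, \emph{Regularizing property of the twisted conical K\"ahler-Ricci flow}, arXiv:2406.08778.

\bibitem{LZ1} J. Liu and X. Zhang, \emph{The conical K\"ahler-Ricci flow on Fano manifolds}, arXiv:1402.1832.

\bibitem{LZ2} J. Liu and X. Zhang, \emph{Cusp K\"ahler-Ricci flow on compact K\"ahler manifold}, arXiv:1705.05129.

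\bibitem{LZ3} J. Liu and X. Zhang, \emph{Limit behavior of the twisted conical K\"ahler-Ricci flow with change in the cone angle}, arXiv:2406.04590.

\bibitem{LoZ} J. Lott and Z. Zhang, \emph{Ricci flow on quasiprojective manifolds}, arXiv:0906.4496.

\bibitem{ST} J. Song and G. Tian, \emph{The K\"ahler-Ricci flow through singularities}, Invent. Math. 207 (2017).

\bibitem{TZ} G. Tian and Z. Zhang, \emph{On the K\"ahler-Ricci flow on projective manifolds of general type}, Chinese Ann. Math. Ser. B 27 (2006).

\bibitem{W} Y. Wang, \emph{Smooth approximations of the conical K\"ahler-Ricci flows}, arXiv:1401.5040.

\bibitem{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).

\bibitem{NC} \emph{K\"ahler-Ricci flow from positive closed currents on noncompact complex manifolds}, preprint, arXiv:2612.49307.

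\end{thebibliography}

\end{document}
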